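# Only Bregman Balls Give Embedded Delaunay Triangulations in Dimension Three and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canas and Gortler proved that, for a large class of convex divergences in the plane, an orphan-free Voronoi diagram has an embedded straight-edge dual. They asked what happens in higher dimensions. We answer this with a classification in every dimension $d\ge3$. A continuous divergence with compact balls has embedded duals for all finite site sets exactly when its balls are sections of a single strictly convex function, as Bregman balls are. Neither convexity nor differentiability is assumed, and it suffices to test four coplanar sites.

A local version applies to every divergence whose dense site sets are orphan-free. Either its small balls are such sections, or it has arbitrarily dense orphan-free diagrams whose duals are not embedded. Consequently, orphan-freedom implies embeddability for a norm only if it is Euclidean, for a Lipschitz anisotropic metric only if it is a scalar function times a constant matrix, and for an analytic $f$-divergence only if it is a multiple of Kullback–Leibler.

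## 1 Introduction

The dual of a Euclidean Voronoi diagram subdivides the convex hull of the sites. Anisotropic meshing [9, 13] and information geometry [3] use other notions of distance, and one would like to know which of them keep this guarantee.

In the plane, very many do. Canas and Gortler [7] consider divergences that are strictly convex in the first argument and $\mathcal C^1$ in the second. Under bounded anisotropy and some regularity assumptions, they show that connected Voronoi regions force the straight-edge dual to be embedded and to cover the convex hull. They single out the extension to higher dimensions as their main open question.

For $d\ge3$ there are results in both directions. Duals of Bregman diagrams are embedded, by a lifting argument [3]. For Riemannian metrics, dense and well-protected nets have embedded duals [4]. On the other hand, four points in general position can lie on several $L_4$ spheres [11], and ellipsoids are characterized by the flatness of the intersections of their homothetic boundaries [10, 17]. Boissonnat, Dyer, Ghosh and Martynchuk [2] construct a Riemannian metric for which arbitrarily dense generic samples fail to give a triangulation. They expect trouble, in particular for the diagrams of Canas and Gortler, unless all spheres through $d$ points share a $(d-2)$-sphere.

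We confirm that expectation for straight-edge duals, and identify the exceptions among all continuous divergences. The familiar lifting argument turns out to be the only possible reason for embeddability (Theorems 1 and 2). Under a mild condition on gradients, the failures persist when the sites are perturbed (Theorem 3).

The proof reconstructs the lifting function from the way the balls intersect. Its underlying principle, that incidence conditions force linearity above dimension two, is classical. It appears in the representation of Möbius spaces by ovoids [15, 12] and in the lifting of simple cell complexes [1]. Here the incidence structure is not given in advance, and we obtain it from continuity by a degree argument.

## 2 Divergences, Voronoi diagrams, and their duals

Throughout, $d\ge3$ and $\Omega\subseteq\mathbb R^d$ is nonempty, open and convex. A *divergence* is a continuous function $D:\Omega\times\Omega\to[0,\infty)$ such that, whenever $p_k\to p\in\Omega$,
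$$D(x_k\parallel p_k)\to0\iff x_k\to p. \tag{1}$$
For $x\ne p$, the *ball* with center $p$ and radius $D(x\parallel p)$ is
$$\theta(p,x)=\{y\in\Omega: D(y\parallel p)\le D(x\parallel p)\}.$$
Its *sphere* is the subset where equality holds. Two balls are *different* if they differ as sets. A ball is an *oval* if it is a compact strictly convex body whose boundary is its sphere. We call $D$ *proper* if all balls are compact.

Suppose $D$ is continuous, convex in its first argument, and zero exactly on the diagonal. Then (1) holds, since $D(\cdot\parallel p_k)$ is eventually bounded away from zero on a small Euclidean sphere around $p$, and hence outside it. If $\Omega=\mathbb R^d$, such a $D$ is also proper. Thus the $d$-dimensional versions of the divergences in [7] are included.

A *site set* is a locally finite set $S\subset\Omega$ such that, for every $p\in\Omega$, the set $I(p)$ of minimizers of $D(\cdot\parallel p)$ on $S$ is finite and nonempty. The Voronoi region of $s$ is $\{p:s\in I(p)\}$. The diagram is *orphan-free* if all regions are connected.

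**Definition 1.** The *dual* consists of the cells $\operatorname{conv}I(p)$, $p\in\Omega$. It is *embedded* if any two cells intersect in a common, possibly empty, face.

Every site is a cell, because $I(s)=\{s\}$.

**Definition 2.** The ball $\theta(p,x)$ is a *section* of $F:\Omega\to\mathbb R$ if there is an affine function $\ell$ with
$$\operatorname{sign}\big(D(y\parallel p)-D(x\parallel p)\big)=\operatorname{sign}\big(F(y)-\ell(y)\big)\qquad\text{for all }y\in\Omega.$$

### 2.1 Dense site sets and small balls

Let $\varepsilon:\Omega\to(0,\infty)$ be continuous. A set is *$\varepsilon$-dense* if every $p\in\Omega$ is at Euclidean distance less than $\varepsilon(p)$ from it. A property holds for *all sufficiently dense* site sets if, for some $\varepsilon$, it holds for all $\varepsilon$-dense ones. It holds for *all small balls* if, for some open cover of $\Omega$, it holds for every ball contained in a member of the cover.

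The following is immediate from (1) and continuity.

**Property 1.** Every neighborhood $O$ of a point of $\Omega$ contains an open convex neighborhood $O'$ of that point such that $\theta(p,x)$ is a compact subset of $O$ for all distinct $p,x\in O'$.

A partition of unity combines these local bounds into a function $\varepsilon$. Hence every sufficiently dense locally finite set is a site set. Likewise, given an open cover, each ball $\theta(p,s)$ with $s\in I(p)$ lies in one of its members once $S$ is sufficiently dense.

**Definition 3.** $D$ is *tame* if all sufficiently dense site sets have orphan-free diagrams.

## 3 Summary of results

**Theorem 1.** *For a proper divergence in dimension $d\ge3$, the following are equivalent.*

- *(a) Every finite site set has an embedded dual.*
- *(b) Every set of at most four coplanar sites has an embedded dual.*
- *(c) All balls are ovals, and no $d+1$ affinely independent points lie on the boundaries of two different balls.*
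- *(d) All balls are sections of one strictly convex function $F:\Omega\to\mathbb R$.*

*The function $F$ is unique up to a positive factor and an affine summand. If these conditions hold and $\Omega=\mathbb R^d$, then the dual of every finite $S$ covers $\operatorname{conv}S$ if and only if $\{F\le\ell\}$ is bounded for every affine $\ell$.*

The restriction on $d$ is necessary. In the plane, smooth strictly convex distance functions have embedded Delaunay triangulations, but these need not be regular [16], so (d) can fail.

**Theorem 2.** *For any divergence in dimension $d\ge3$, the following are equivalent.*

- *(a) All sufficiently dense site sets have embedded duals.*
- *(b) All small balls are sections of one strictly convex function $F:\Omega\to\mathbb R$.*

*The duals of sufficiently dense site sets cover $\Omega$. If $D$ is tame and (b) fails, then for every $\varepsilon$ there is an $\varepsilon$-dense site set whose diagram is orphan-free and whose dual is not embedded.*

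Tameness holds for the usual divergences, and it cannot be omitted from the last assertion. Both facts are proved in Appendix A.

**Proposition 1.** *Suppose that, near the diagonal, the Hessian $\nabla_x^2D(x\parallel p)$ exists, is positive definite, and is locally Lipschitz in $(x,p)$. Then $D$ is tame.*

Unlike the criteria in [5, 6], this requires no separation between the sites.

**Proposition 2.** *There is a divergence on $\mathbb R^d$, with ellipsoidal balls of bounded eccentricity, for which Theorem 2(b) fails and no diagram with two or more sites is orphan-free.*

Four coplanar sites are a degenerate configuration, so one might hope that general position restores embeddability. It does not, under a condition similar in spirit to the extremal gradient assumption of [7].

**Assumption 1.** The balls under consideration are ovals. The gradient $\nabla_pD(x\parallel p)$ exists and is continuous for $x\neq p$. On the sphere of each such ball, with center $p$, the map $x\mapsto\nabla_pD(x\parallel p)$ sends no nonempty open subset into a hyperplane.

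**Theorem 3.** *If all balls satisfy Assumption 1 and the conditions of Theorem 1 fail, then a nonempty open set of $(d+2)$-tuples of sites has non-embedded duals. If all small balls satisfy Assumption 1 and the conditions of Theorem 2 fail, then there are arbitrarily dense site sets whose duals stay non-embedded under all sufficiently small perturbations of the sites.*

Section 4 shows that embeddability forces spheres to intersect along hyperplanes. Section 5 assembles these hyperplanes into $F$ and proves Theorems 1 and 2. Theorem 3 is proved in Appendix C. We now specialize to the four families considered in [7], with proofs in Appendix B.

### 3.1 Bregman divergences

For strictly convex $F\in\mathcal C^1$, the balls of
$$D_F(x\parallel p)=F(x)-F(p)-\langle x-p,\nabla F(p)\rangle$$
are sections of $F$. This is the known positive case [3]. Condition (d) of Theorem 1 prescribes the balls but not their centers. For example, hyperbolic distance in the Poincaré model satisfies it with $F(x)=|x|^2$.

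### 3.2 Quadratic divergences

Let $Q$ be a field of symmetric positive definite matrices, and put $D_Q(x\parallel p)=(x-p)^tQ(p)(x-p)$. Omitting the customary square root does not change the diagram.

**Corollary 1.** *Let $Q$ be locally Lipschitz. Every orphan-free diagram of $D_Q$ has an embedded dual if and only if $Q(p)=\lambda(p)Q_0$ for a scalar function $\lambda$ and a constant matrix $Q_0$. Otherwise there are arbitrarily dense counterexamples, which can be chosen stable under perturbation if $Q\in\mathcal C^1$. There are also finite counterexamples if, in addition, $\Omega=\mathbb R^d$ and $Q$ is constant outside a compact set.*

### 3.3 Normed spaces

**Corollary 2.** *For $D(x\parallel p)=\|x-p\|$, every finite orphan-free diagram has an embedded dual if and only if the norm comes from an inner product. Every other strictly convex $\mathcal C^1$ norm has an open set of counterexamples with $d+2$ sites.*

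The first sentence can also be deduced from Theorem 1(c) and the characterizations of ellipsoids in [10, 17].

### 3.4 Csiszár $f$-divergences

Let $\Omega$ be the open probability simplex on $d+1\ge4$ atoms, and put $D_f(x\parallel p)=\sum_ip_if(x_i/p_i)$ [8].

**Corollary 3.** *Let $f$ be real-analytic on $(0,\infty)$, with $f(1)=0$ and $f''>0$. Every orphan-free diagram of $D_f$ has an embedded dual if and only if $D_f$ is a multiple of the Kullback–Leibler divergence. Otherwise there are arbitrarily dense counterexamples that are stable under perturbation.*

## 4 The balls of a divergence with embedded duals

We treat the global and local theorems together. Let $\mathcal U$ be a cover of $\Omega$ by open convex subsets. A *$\mathcal U$-ball* is a ball $\theta(p,x)$ with $p$ and $x$ in a common member of $\mathcal U$.

**Definition 4.** $\mathcal U$ is *good* if all $\mathcal U$-balls are ovals and no two different $\mathcal U$-balls share $d+1$ affinely independent boundary points.

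Thus Theorem 1(c) says that $\{\Omega\}$ is good.

### 4.1 Convexity and uniqueness of circumscribed balls

**Lemma 1.** *Given $\varepsilon$, every sufficiently fine cover $\mathcal U$ has the following property. All $\mathcal U$-balls are compact, and for any two intersecting $\mathcal U$-balls $B,B'$ there is an $\varepsilon$-dense site set disjoint from $B\cup B'$.*

*Proof.* Decrease $\varepsilon$ so that all $\varepsilon$-dense locally finite sets are site sets. Replacing it by $\inf_q(\varepsilon(q)+|\cdot-q|)$, we may also assume that it is 1-Lipschitz. By Property 1, for fine $\mathcal U$ each $\mathcal U$-ball is compact and has diameter less than $\varepsilon(y)/10$ for each of its points $y$.

Let $K=B\cup B'$ and $y\in B\cap B'$. Choose $s^*\in\Omega\setminus K$ with $\operatorname{diam}(K\cup\{s^*\})<\varepsilon(y)/5$. Then $|s-s^*|<\varepsilon(s)/4$ for all $s\in K$. Take a locally finite $\varepsilon/2$-dense set and replace its points in $K$ by $s^*$. If $s\in K$ and $|p-s|<\varepsilon(p)/2$, then $|p-s^*|<(\frac12+\frac38)\varepsilon(p)$. So the new set is $\varepsilon$-dense. ∎

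**Lemma 2.** *For proper $D$, Theorem 1(b) implies that $\{\Omega\}$ is good. For any $D$, Theorem 2(a) implies that some cover is good.*

*Proof.* In the second case take $\mathcal U$ from Lemma 1. To each test configuration below, add a dense site set avoiding the one or two balls involved. This does not change the cells being compared.

**[Balls are ovals].** Let $B$ be a $\mathcal U$-ball with center $p$, and write $g=D(\cdot\parallel p)$. Let $a\ne b$ lie in $B$, and let $c$ lie in the open segment $(a,b)$. If $g(a)=g(b)$, then
$$g(c)<g(a). \tag{2}$$
Otherwise, for the sites $a,b,c$, the cell of $p$ would contain $[a,b]$, and the cell $\{c\}$ would not be one of its faces.

Now suppose $g(a)<g(b)$. If $g(c)>g(b)$, then some $a'\in(a,c)$ has $g(a')=g(b)$, contradicting (2). So $g(c)\le\max\{g(a),g(b)\}$ always holds, and $B$ is convex. If $g(c)=g(b)$, then (2) gives $g(b')<g(c)$ for $b'\in(c,b)$. This contradicts the inequality just proved, applied to $[a,b']$.

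Hence $g(c)<\max\{g(a),g(b)\}$ in all cases. Open chords of $B$ therefore lie in its interior and miss its sphere. Every interior point lies on an open chord, so $B$ is an oval.

**[Three common points determine a common plane section].** Let $a,b,c\in\partial B\cap\partial B'$ be distinct, and let $\Pi$ be their plane. If some $x\in\partial B\cap\Pi$ lay outside $B'$, the sites $a,b,c,x$ would have both the quadrilateral $\operatorname{conv}\{a,b,c,x\}$ and the triangle $\operatorname{conv}\{a,b,c\}$ as cells. This is impossible. By symmetry $B\cap\Pi=B'\cap\Pi$, and so $\partial B\cap\Pi=\partial B'\cap\Pi$.

**[Uniqueness].** Let $x_0,\dots,x_d\in\partial B\cap\partial B'$ be affinely independent. Let $K$ be the open convex cone of directions from $x_0$ into $\operatorname{int}B$. Let $K_0\subseteq K$ consist of the directions whose ray leaves $B$ at a point of $\partial B'$. By the previous step,
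$$v,w\in K_0\implies K\cap\operatorname{span}(v,w)\subseteq K_0.$$
So $K_0$ is a convex cone. It contains the $d$ independent vectors $x_i-x_0$, and therefore has an interior point $w$. For any $v\in K$ and small $t>0$, both $w$ and $w+tv$ lie in $K_0$, whence $v\in K_0$. Thus $\partial B\subseteq\partial B'$, and $B=B'$. ∎

### 4.2 Pairs of balls

From here through Section 5.2, fix a good cover $\mathcal U$. Let $\mathcal B$ be the family of balls contained in a member of $\mathcal U$. These are $\mathcal U$-balls. Let $P\subseteq\Omega\times(0,\infty)$ be the set of their center–radius pairs, and write $B_\xi$ for the ball of $\xi\in P$. The map $\xi\mapsto B_\xi$ need not be injective.

**Lemma 3.** *$P$ is open and contractible, and $B_\xi$ depends continuously on $\xi$ in the Hausdorff metric.*

*Proof.* Let $B=B_{(p,r)}\subset U\in\mathcal U$, and pick $y\in U\setminus B$. For $(p',r')$ near $(p,r)$, the function $D(\cdot\parallel p')$ takes the value $r'$ on $[p',y]$. So $(p',r')$ defines a $\mathcal U$-ball, which is convex. As $(p',r')\to(p,r)$, this ball eventually contains any given compact subset of $\operatorname{int}B$ and misses the boundary of any given compact neighborhood of $B$ in $U$. This proves openness and continuity.

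The fibers of $P$ over $\Omega$ are nonempty intervals. A partition of unity gives a continuous section, and $P$ deformation retracts onto its graph. ∎

We say that $B$ *crosses* $A$ if $\partial B$ has a point in $\operatorname{int}A$ and a point outside $A$. This is an open condition.

**Lemma 4.** *(i) If a $\mathcal U$-ball $B$ crosses a $\mathcal U$-ball $A$, there is a unique affine function $h_{BA}$ with unit gradient that is positive, zero or negative at $x\in\partial B$ according as $x$ is outside $A$, on $\partial A$, or in $\operatorname{int}A$. Its zero set $H_{BA}$ meets the interiors of both balls. Moreover $A$ crosses $B$, $h_{AB}=-h_{BA}$, and $h_{BA}$ depends continuously on the pair.*

*(ii) Two different balls of $\mathcal B$ with two common boundary points cross.*

*Proof.* (i) The set $Z=\partial A\cap\partial B$ lies in a hyperplane $H$ and disconnects $\partial B$. It has more than one point, so $H$ meets $\operatorname{int}B$. The two open caps of $\partial B\setminus H$ are connected, and each has $H\cap\partial B$ in its closure. Hence $Z=H\cap\partial B$, one cap lies outside $A$, and the other lies inside. This determines $h_{BA}$.

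A point $o\in H\cap\operatorname{int}B$ lies on an open chord with ends in $Z$, so $o\in\operatorname{int}A$. Comparing the two boundaries along rays from $o$ gives $h_{AB}=-h_{BA}$.

For a sequence of pairs converging to $(B,A)$, the associated functions form a bounded sequence. Every limit is nonnegative on the outer cap and nonpositive on the inner cap, so it equals $h_{BA}$.

(ii) Let $a,b$ be common boundary points. The interiors meet, so if the balls do not cross they are nested, say $A\subsetneq B$. Let $A_k$ be concentric with $A$, with radii strictly decreasing to that of $A$. Then $B$ crosses $A_k$ for large $k$.

Let $h$ be a subsequential limit of $h_{BA_k}$. It is nonpositive at $a$ and $b$, and nonnegative on $\partial B\setminus A$. The latter set is dense in $\partial B$, because its complement lies in a hyperplane. So the nonconstant function $h$ is minimized over $B$ at both $a$ and $b$, contradicting strict convexity. ∎

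The next lemma supplies the balls that our construction will need.

**Lemma 5.** *Let $B\in\mathcal B$.*

*(i) Let $x_0,\dots,x_d\in\partial B$ be affinely independent, and let $x_i^k\to x_i$. For infinitely many $k$, the points $x_0^k,\dots,x_d^k$ lie on the boundary of a ball of $\mathcal B$.*

*(ii) Every hyperplane meeting $\operatorname{int}B$ equals $H_{AB}$ for some $A\in\mathcal B$ crossing $B$.*

*Proof.* (i) Let $\lambda_i(p)$ be the barycentric coordinates of $p$ with respect to the $x_i$. Consider the maps
$$G(p)=\big(D(x_i\parallel p)\big)_i,\qquad \lambda(p)=\big(\lambda_i(p)\big)_i,\qquad \lambda^+(p)=\big(\max\{\lambda_i(p),0\}\big)_i$$
from $B$ to the $d$-dimensional space $\mathbb R^{d+1}/\mathbb R(1,\dots,1)$.

At each $p\in\partial B$, some $\lambda_i(p)$ is positive and some is nonpositive. The linear homotopy from $\lambda$ to $\lambda^+$ therefore has no zero on $\partial B$. Since $\lambda$ is an affine bijection vanishing at an interior point of $B$, the map $\lambda^+$ has degree $\pm1$ about zero.

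We claim that $G(p)\ne t\lambda^+(p)$ for $p\in\partial B$ and $t\ge0$. Suppose equality holds. Then every $x_i$ with $\lambda_i(p)\le0$ is nearest to $p$ among $x_0,\dots,x_d$. In particular $p$ is not one of these points.

Let $A$ be the $\mathcal U$-ball centered at $p$ through its nearest points. We have $A\neq B$, because $p\in\operatorname{int}A$. So some $x_j$ is not on $\partial A$, and is therefore outside $A$. Thus $B$ crosses $A$. The function $h=h_{BA}$ satisfies $h(p)<0$ and $h(x_i)\ge0$, with $h(x_i)=0$ whenever $\lambda_i(p)\le0$. This contradicts $h(p)=\sum_i\lambda_i(p)h(x_i)$ and proves the claim.

Consequently $G$ is homotopic to $-\lambda^+$ without zeros on $\partial B$, and has nonzero degree. The maps $G_k$ defined by the points $x_i^k$ converge uniformly to $G$ on $B$. So for large $k$ they have zeros $p_k\in B$.

Along a subsequence, $p_k\to p$ with $G(p)=0$. The sphere of $\theta(p,x_0)$ contains all the $x_i$, so $\theta(p,x_0)=B$. Since $P$ is open, $\theta(p_k,x_0^k)\in\mathcal B$ for large $k$ in the subsequence.

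(ii) Choose $x_1,\dots,x_d$ on the hyperplane and keep them fixed. Move $x_0$ off $\partial B$, and apply (i) and Lemma 4(ii). ∎

### 4.3 Triples of balls

Let $N(B)$ be the set of balls in $\mathcal B$ that cross $B$. For indexed balls, abbreviate $h_{B_iB_j}$ to $h_{ij}$, and similarly for $H$.

Call a triple $(B_1,B_2,B_3)$ in $\mathcal B$ *linked* if $B_2,B_3\in N(B_1)$ and the hyperplanes $H_{12},H_{13}$ are distinct and have a common point in $\operatorname{int}B_1$. This is also an open condition.

**Lemma 6.** *(i) Being linked does not depend on the order of the triple. For a linked triple, $h_{12},h_{23},h_{31}$ are pairwise independent and satisfy a linear relation with three positive coefficients.*

*(ii) For $A,A'\in N(B)$, there is $A''$ such that $(B,A,A'')$ and $(B,A',A'')$ are linked.*

*Proof.* (i) The flat $L=H_{12}\cap H_{13}$ has dimension $d-2\ge1$ and meets $\operatorname{int}B_1$. So it is spanned by $L\cap\partial B_1$, a set lying on all three boundaries. By Lemma 4(ii), $B_2$ crosses $B_3$, and $H_{23}\supset L$. By strict convexity $L$ meets all three interiors.

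Pick $x\in(H_{12}\cap\partial B_1)\setminus L$. It lies on $\partial B_1$ and $\partial B_2$ but not on $\partial B_3$. So $h_{13}(x)$ and $h_{23}(x)$ have the same nonzero sign. In particular $H_{23}\ne H_{12}$, and likewise $H_{23}\ne H_{13}$.

Three distinct hyperplanes through $L$ give a relation $\alpha h_{12}+\beta h_{23}+\gamma h_{31}=0$ with nonzero coefficients. Evaluating at $x$ gives $\beta\gamma>0$. By symmetry all three coefficients have the same sign.

(ii) Choose a point in $H_{AB}\cap\operatorname{int}B$ and a point in $H_{A'B}\cap\operatorname{int}B$. Infinitely many hyperplanes contain both. Apply Lemma 5(ii) to one that differs from $H_{AB}$ and $H_{A'B}$. ∎

## 5 Construction of the lifting function

If the balls were sections $\{F\le\ell_B\}$, then $\ell_A-\ell_B$ would vanish on $H_{AB}$. We first construct these differences, then the functions $\ell_B$, and finally $F$.

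### 5.1 Around one ball

**Lemma 7.** *For each $B\in\mathcal B$ there is a continuous map $u_B$ from $N(B)$ to the space of affine functions such that:*

1. *$u_B(A)$ is a nonzero multiple of $h_{AB}$;*
2. *$u_B(A)-u_B(A')$ vanishes on $H_{AA'}$ whenever $(B,A,A')$ is linked.*

*Proof.* Make $N(B)$ a graph by joining $A$ and $A'$ when $(B,A,A')$ is linked. Put $E_A=\mathbb Rh_{AB}$. By Lemma 6(i), each edge defines a linear isomorphism $T_{AA'}:E_A\to E_{A'}$ through the condition
$$e-T_{AA'}e\in\mathbb Rh_{AA'}.$$
Its inverse is $T_{A'A}$. We need nonzero elements $u_B(A)\in E_A$ that correspond under all these maps.

**[Hyperplanes through one point].** For $z\in\operatorname{int}B$, let $N_z=\{A\in N(B):z\in H_{AB}\}$. Two members of $N_z$ are adjacent exactly when their lines $E_A$ differ. By Lemma 5(ii), these lines exhaust the $d$-dimensional space of affine functions vanishing at $z$.

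Let $A_1,A_2,A_3\in N_z$ have linearly independent lines. Then $h_{A_1A_2}$ and $h_{A_1A_3}$ are independent, and both vanish at $z\in\operatorname{int}A_1$. So $(A_1,A_2,A_3)$ is linked. Transport a nonzero $e_1\in E_{A_1}$ around the triangle, obtaining $e_2$, $e_3$, and then $ce_1$. By Lemma 6(i), the functions
$$e_1-e_2,\qquad e_2-e_3,\qquad e_3-ce_1$$
are linearly dependent. Hence $c=1$.

Now take any cycle $A_1,\dots,A_m$ in $N_z$. Since $d\ge3$, some $A\in N_z$ has its line outside all the planes $E_{A_i}+E_{A_{i+1}}$, with indices modulo $m$. Joining $A$ to the cycle splits it into triangles of the kind just considered. Transport around every cycle is therefore trivial. So there is a compatible nonzero choice $u^z$ on $N_z$.

**[Changing the point].** For any $z,z'\in\operatorname{int}B$, the graph on $N_z\cap N_{z'}$ is complete multipartite with more than one part, and hence connected. So $u^z$ and $u^{z'}$ differ on it by a constant factor.

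Fix $o\in\operatorname{int}B$ and scale each $u^z$ to agree with $u^o$ on $N_z\cap N_o$. Any three points lie on a hyperplane, so $N_o\cap N_z\cap N_{z'}\neq\emptyset$. Thus $u^z=u^{z'}$ on $N_z\cap N_{z'}$. Every vertex and edge of $N(B)$ lies in some $N_z$, so the $u^z$ together define $u_B$.

Finally, fix a neighbor $A'$ of $A$. For $C$ near $A$ we have $u_B(C)=T_{A'C}\,u_B(A')$, which is continuous in $C$ by Lemma 4(i). ∎

### 5.2 Over the whole domain

**Lemma 8.** *Suppose $G:\Omega\to\mathbb R$ agrees with an affine function $\ell_B$ on $\partial B$, for every $B\in\mathcal B$. Then $G$ is strictly convex, strictly concave, or affine.*

*Proof.* For crossing balls, $\ell_B-\ell_A$ vanishes on $\partial A\cap\partial B$, which spans $H_{AB}$. So $\ell_B-\ell_A=c_{BA}h_{BA}$, with $c_{BA}=c_{AB}$.

Around a linked triple these differences sum to zero. By Lemma 6(i), the three coefficients have the same sign in $\{-,0,+\}$. By Lemma 6(ii), the sign of $c_{BA}$ then depends only on $B$. Crossing balls have the same sign, and all balls near $B$ cross one fixed member of $N(B)$. Since $P$ is connected, the sign is a constant $\sigma$.

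Around any point, Property 1 gives open convex neighborhoods $O'\subset O$ such that $\theta(p,x)\in\mathcal B$ for distinct $p,x\in O$, and $\theta(p,x)\subset O$ for distinct $p,x\in O'$. Let $a\neq b$ lie in $O'$, and let $z\in(a,b)$. Some point of $(a,b)$ is equidistant from $a$ and $b$. So there is a ball $B\subset O$ in $\mathcal B$ with $a,b\in\partial B$.

Choose $z'\in O\setminus B$, and obtain in the same way $A\in\mathcal B$ with $z,z'\in\partial A$. These balls cross, and $h_{BA}(z)>0$. Hence
$$\ell_B(z)-G(z)=\ell_B(z)-\ell_A(z)=c_{BA}h_{BA}(z)$$
has sign $\sigma$. But $\ell_B$ interpolates $G$ linearly between $a$ and $b$. So $G$ is locally strictly convex, strictly concave or affine, according to $\sigma$. On a convex domain each local property implies the global one. ∎

Let $\mathcal W$ be a cover by open convex sets such that every $\mathcal W$-ball belongs to $\mathcal B$. Such a cover exists by Property 1, and it is good. If $\mathcal U=\{\Omega\}$, take $\mathcal W=\{\Omega\}$.

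**Proposition 3.** *There is a strictly convex $F:\Omega\to\mathbb R$ such that every ball contained in a member of $\mathcal W$ is a section of $F$.*

*Proof.* **[Change of reference ball].** Let $A,A'\in\mathcal B$ cross, and define $c\ne0$ by $u_{A'}(A)=-c\,u_A(A')$. Whenever $(A,A',C)$ is linked,
$$u_{A'}(C)=c\,\big(u_A(C)-u_A(A')\big). \tag{3}$$
Indeed, by Lemma 7 both sides vanish on $H_{A'C}$, and both equal $u_{A'}(A)$ on the different hyperplane $H_{AC}$.

**[Continuation].** For $A\in\mathcal B$, consider the maps
$$\xi\mapsto c\,u_A(B_\xi)+m\qquad(c\neq0,\ m\text{ affine}) \tag{4}$$
on the open set $P_A=\{\xi\in P:B_\xi\text{ crosses }A\}$. These sets cover $P$. Changing the radius in $\xi$ replaces $\partial A\cap\partial B_\xi$ by a disjoint set, and so changes $u_A(B_\xi)$. Hence the germ of (4) at any point determines $(c,m)$.

By (3), Lemma 6(ii), and the openness of being linked, the set of germs of the maps (4) at $\xi$ is the same for all $A\in N(B_\xi)$. These germs therefore form a covering space of $P$, trivial over each $P_A$. Since $P$ is open and contractible, the covering has a global section. We obtain a continuous family $(\ell_\xi)_{\xi\in P}$ of affine functions that has the form (4) near each $\xi$, for every $A\in N(B_\xi)$.

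**[Definition of $F$].** Fix $x\in\Omega$. Let $O_x$ be the union of the members of $\mathcal W$ containing $x$, with $x$ removed. This set is connected. For $p\in O_x$ put $\xi(p)=(p,D(x\parallel p))\in P$.

We claim that $\ell_{\xi(p)}(x)$ is locally constant in $p$. By Lemma 5(ii), there is $A\in N(B_{\xi(p)})$ with $x\in\partial A$. For $q$ near $p$, the point $x$ lies on both $\partial A$ and $\partial B_{\xi(q)}$, so $u_A(B_{\xi(q)})$ vanishes at $x$. By (4), $\ell_{\xi(q)}(x)=m(x)$, as claimed.

Define $F(x)$ to be this constant value. Whenever $B_\xi$ lies in a member of $\mathcal W$, we then have $F=\ell_\xi$ on $\partial B_\xi$.

**[Convexity].** If $F$ were affine, then $\ell_\xi=F$ on a nonempty open subset of $P$. This is impossible, because the maps (4) are nowhere locally constant. By Lemma 8, applied to the good cover $\mathcal W$, the function $F$ is strictly convex after a possible change of sign.

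A strictly convex function that vanishes on the boundary of a convex body is negative inside it and positive outside, as one sees on lines through the interior. Applying this to $F-\ell_\xi$ completes the proof. ∎

### 5.3 Embeddability and covering

The remaining implication is the standard lifting argument [3].

**Lemma 9.** *If all balls $\theta(p,s)$ with $p\notin S$ and $s\in I(p)$ are sections of one strictly convex $F$, then the dual is embedded.*

*Proof.* For each $p$ there is an affine $\ell_p$ with $\ell_p\le F$ on $S$ and equality exactly on $I(p)$. When $p$ is a site, use a supporting affine function of $F$ at $p$. The difference $\ell_p-\ell_q$ is nonnegative on $I(p)$ and nonpositive on $I(q)$. In either set it vanishes exactly on $I(p)\cap I(q)$. So the two cells meet in the common face $\operatorname{conv}(I(p)\cap I(q))$. ∎

**Proof of Theorem 1.** Clearly (a) implies (b). Lemma 2, Proposition 3 and Lemma 9 give (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a).

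If $F$ and $F'$ both satisfy (d), choose $c>0$ so that $F'-cF$ has zero second difference on some triple of distinct, equally spaced collinear points. By Lemma 8, $F'-cF$ is affine.

Now let $\Omega=\mathbb R^d$, and let $\Lambda$ be the set of affine functions that exceed $F$ somewhere. It is connected, since adding constants moves any member into the convex set $\{\ell:\ell(0)>F(0)\}$. Let $\Lambda_0\subseteq\Lambda$ consist of the functions that define balls. For $\ell\in\Lambda$, the set $\{F=\ell\}$ bounds a proper, strictly convex subset of $\mathbb R^d$ with nonempty interior. So it contains affinely independent points $x_0,\dots,x_d$, and $\ell\in\Lambda_0$ exactly when these points lie on a sphere.

If duals always cover the convex hull, then $\operatorname{conv}\{x_0,\dots,x_d\}$ is a cell for these $d+1$ sites. Thus $\Lambda_0=\Lambda$, and all sets $\{F\le\ell\}$ are bounded.

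Conversely, suppose that they are all bounded. If $\ell_k\to\ell\in\Lambda$, the intermediate value theorem gives $x_i^k\to x_i$ with $F(x_i^k)=\ell_k(x_i^k)$. Lemma 5(i) now shows that $\Lambda_0$ is open. It is also closed in $\Lambda$. Indeed, if $\ell_k\in\Lambda_0$, the balls $\{F\le\ell_k\}$ are uniformly bounded by convexity, and any limit of their centers is equidistant from the $x_i$. Hence $\Lambda_0=\Lambda$.

Given finite $S$ and $y\in\operatorname{conv}S$, the lower hull of the lifted sites provides an affine $\ell$, with $\ell\le F$ on $S$, whose contact set has $y$ in its convex hull. Either the contact set is a single site, or $\ell\in\Lambda=\Lambda_0$. In both cases $y$ lies in a cell. ∎

**Proof of Theorem 2.** Lemma 2 and Proposition 3 give (a)$\Rightarrow$(b). Property 1 and Lemma 9 give the converse. The assertion about tame divergences follows by choosing the counterexample to (a) dense enough to be orphan-free.

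For the covering statement, put $\delta(y)=\frac12\min\{1,\operatorname{dist}(y,\mathbb R^d\setminus\Omega)\}$. For sufficiently dense $S$ we have $|p-s|\le\delta(p)/2$ whenever $s\in I(p)$. Given $y\in\Omega$, the set-valued map
$$p\mapsto y+p-\operatorname{conv}I(p)$$
then sends the closed Euclidean ball of radius $\delta(y)$ about $y$ into itself. It has a closed graph and nonempty convex values. Kakutani's fixed point theorem gives $p$ with $y\in\operatorname{conv}I(p)$. ∎

## 6 Conclusion and open problems

Above dimension two, embeddability of all duals is equivalent to the existence of a convex lifting. For tame divergences, restricting attention to dense orphan-free diagrams weakens this only to a lifting of the small balls.

Two questions remain. We do not know whether Assumption 1 can be dropped from Theorem 3. We also do not know when the *large* balls of a tame divergence must be sections if only its orphan-free diagrams are assumed to have embedded duals. They must be for all the families in Section 3 and, by Theorem 1, for every proper divergence whose diagrams of at most four sites are orphan-free.

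## References

1. F. Aurenhammer. A criterion for the affine equivalence of cell complexes in $\mathbb R^d$ and convex polyhedra in $\mathbb R^{d+1}$. *Discrete Comput. Geom.* 2, 1987.
2. J.-D. Boissonnat, R. Dyer, A. Ghosh, N. Martynchuk. An obstruction to Delaunay triangulations in Riemannian manifolds. *Discrete Comput. Geom.* 59, 2018. arXiv:1612.02905.
3. J.-D. Boissonnat, F. Nielsen, R. Nock. Bregman Voronoi diagrams. *Discrete Comput. Geom.* 44, 2010.
4. J.-D. Boissonnat, M. Rouxel-Labbé, M. Wintraecken. Anisotropic triangulations via discrete Riemannian Voronoi diagrams. arXiv:1703.06487, 2017.
5. G. D. Canas. Practical conditions for well-behaved-ness of anisotropic Voronoi diagrams. arXiv:1202.0867, 2012.
6. G. D. Canas, S. J. Gortler. Orphan-free anisotropic Voronoi diagrams. *Discrete Comput. Geom.* 46, 2011.
7. G. D. Canas, S. J. Gortler. On the embeddability of Delaunay triangulations in anisotropic, normed, and Bregman spaces. arXiv:1512.03589, 2015.
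8. I. Csiszár, P. C. Shields. Information theory and statistics: a tutorial. *Found. Trends Commun. Inf. Theory* 1, 2004.
9. Q. Du, D. Wang. Anisotropic centroidal Voronoi tessellations and their applications. *SIAM J. Sci. Comput.* 26, 2005.
10. P. R. Goodey. Homothetic ellipsoids. *Math. Proc. Cambridge Philos. Soc.* 93, 1983.
11. C. Icking, R. Klein, N.-M. Lê, L. Ma. Convex distance functions in 3-space are different. *Fund. Inform.* 22, 1995.
12. J. Kahn. Locally projective-planar lattices which satisfy the bundle theorem. *Math. Z.* 175, 1980.
13. F. Labelle, J. R. Shewchuk. Anisotropic Voronoi diagrams and guaranteed-quality anisotropic mesh generation. *Proc. Symposium on Computational Geometry*, 2003.
14. X.-N. Ma, N. S. Trudinger, X.-J. Wang. Regularity of potential functions of the optimal transportation problem. *Arch. Ration. Mech. Anal.* 177, 2005.
15. H. Mäurer. Ein axiomatischer Aufbau der mindestens 3-dimensionalen Möbius-Geometrie. *Math. Z.* 103, 1968.
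16. F. Santos. On Delaunay oriented matroids for convex distance functions. *Discrete Comput. Geom.* 16, 1996.
17. V. Soltan. Convex hypersurfaces with hyperplanar intersections of their homothetic copies. *J. Convex Anal.* 22, 2015.

## Appendix A: orphans

**Proof of Proposition 1.** Fix $o\in\Omega$ and a convex neighborhood $O$ such that, on $O\times O$, the Hessian is bounded, at least $\kappa\,\mathrm{Id}$ with $\kappa>0$, and $L$-Lipschitz in each argument. Take $O'$ from Property 1. It suffices to show that, if $p$ and $s\in I(p)$ are close enough to $o$, independently of $S$, then they are joined within the region of $s$. The path we use is a $c$-segment in the sense of optimal transport [14].

We have $\nabla_xD(s\parallel q)=M(q)(s-q)$, where
$$M(q)=\int_0^1\nabla_x^2D\big(q+\tau(s-q)\parallel q\big)\,d\tau .$$
The map $q\mapsto M(q)^{-1}$ is $2L/\kappa^2$-Lipschitz. Put $v=M(p)(s-p)$. For $p,s$ close to $o$, we have $L|v|\le\kappa^2/4$, and the set $\{q:|q-s|\le|v|/\kappa\}$ lies in $O'$.

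For $t\in[0,1]$, the map $q\mapsto s-tM(q)^{-1}v$ is a $\frac12$-contraction of that set. Its fixed points $p_t$ satisfy
$$p_0=s,\qquad p_1=p,\qquad \nabla_xD(s\parallel p_t)=tv,\qquad |p_t-p_{t'}|\le2|t-t'||v|/\kappa .$$
For $y\in O$, write
$$\phi_t(y)=D(y\parallel p_t)-D(s\parallel p_t)=t\langle v,y-s\rangle+R_t(y).$$
Taylor's formula gives $R_1(y)\ge\frac\kappa2|y-s|^2$ and
$$|R_t(y)-R_1(y)|\le\tfrac L2|p_t-p|\,|y-s|^2\le(1-t)\tfrac\kappa4|y-s|^2.$$
Therefore $\phi_t(y)\ge t\phi_1(y)+(1-t)\frac\kappa4|y-s|^2$. For $t<1$ this is positive at every other site in $O$. Sites outside $O$ are farther from $p_t$ than $s$ is, by the choice of $O'$. So $I(p_t)=\{s\}$ for all $t<1$. ∎

**Proof of Proposition 2.** Let $\mathcal M$ consist of a basis of the symmetric matrices, each of norm at most one, together with their negatives. Choose a continuous $\mathbb Z^d$-periodic field $\Psi$ of symmetric matrices with the following properties:

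- $\|\Psi\|\le1$;
- $\Psi$ is supported in the Euclidean balls of radius $1/3$ about the lattice points, and is radial on each;
- for each $M\in\mathcal M$, it equals $M$ on some sphere about a lattice point and $-M$ on a larger concentric sphere.

Put $\eta_k=2^{-k^2-1}$ and
$$Q(p)=\mathrm{Id}+\sum_{k\ge1}\eta_k\Psi(p/\delta_k).$$
Here $\delta_k\le\eta_k/k$ is chosen so small that the sum of the earlier terms varies by at most $\eta_k/k$ over distances up to $d\delta_k$. Then $Q$ is continuous, with eigenvalues in $[\frac12,\frac32]$. If $\Psi(p/\delta_k)=0$ and $|q-p|\le d\delta_k$, then, for bounded $s-p$,
$$D_Q(s\parallel q)=D_Q(s\parallel p)+\eta_k(s-p)^t\Psi(q/\delta_k)(s-p)+o(\eta_k). \tag{5}$$

Suppose a diagram with at least two sites is orphan-free. Join two sites by an arc whose interior avoids the countably many midpoints of pairs of sites. This arc is a limit of paths on which $\Psi(\cdot/\delta_k)=0$. For large $k$, such a path contains a point $p_k$ with two nearest sites.

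Along a subsequence these are fixed sites $a,b$, and $p_k\to p$, where $p$ is neither a site nor $(a+b)/2$. So some $M\in\mathcal M$ has
$$\gamma=(b-p)^tM(b-p)-(a-p)^tM(a-p)>0.$$
Within distance $d\delta_k$ of $p_k$, take a point $q$ where $\Psi(\cdot/\delta_k)=M$, enclosed by a sphere on which it equals $-M$. Let $c\in I(q)$. For large $k$ the site $c$ is outside that sphere, so its connected region contains a point $q'$ of the sphere. Hence
$$D_Q(c\parallel q)+D_Q(c\parallel q')\le D_Q(a\parallel q)+D_Q(b\parallel q').$$
By (5), $2D_Q(c\parallel p_k)\le2D_Q(a\parallel p_k)-\gamma\eta_k+o(\eta_k)$. This contradicts $a\in I(p_k)$.

Finally, if Theorem 2(b) held, there would be a good cover. Lemma 10 below would then give $Q=\lambda Q_0$, and all regions would be convex. ∎

## Appendix B: quadratic divergences, norms, and $f$-divergences

**Lemma 10.** *If $Q$ is continuous and $D_Q$ has a good cover, then $Q=\lambda Q_0$.*

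*Proof.* Let $p\ne p'$ lie in one member of the cover. Write $Q,Q'$ for the matrices at these points, and $v=p'-p$. We first show that
$$Q'^{-1}=cQ^{-1}+\beta vv^t\qquad\text{for some }c>0,\ \beta\in\mathbb R. \tag{6}$$
We may assume that $Q$ and $Q'$ are not proportional.

The ellipsoid $B=\theta(p,p')$ crosses every sufficiently small ball $A$ centered at $p'$, and different radii give different hyperplanes $H_{AB}$. The two ellipsoids have the same intersection with $H_{AB}$. So, if $n$ is its normal, some quadratic form $Q-\mu Q'$ with $\mu>0$ vanishes on $n^\perp$.

This nonzero form is a product of two linear forms, one of which is $\langle n,\cdot\rangle$. Its rank is at most $2<d$, so $\mu$ is a root of $\det(Q-\mu Q')$. Thus only finitely many directions $n$ occur, and two radii give distinct parallel hyperplanes.

The centers of the two resulting cross-sections lie on both $p+\mathbb RQ^{-1}n$ and $p'+\mathbb RQ'^{-1}n$. So these lines coincide and have direction $v$. The splitting $\mathbb Rv\oplus n^\perp$ is therefore orthogonal for both forms, and they are proportional on $n^\perp$. Inverting gives (6).

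Now take a third point $p+w$ in the same member, with $w$ independent of $v$. Applying (6) to the three pairs gives
$$\alpha Q^{-1}=c'\beta\,vv^t+\beta'(w-v)(w-v)^t-\beta''ww^t,\qquad c'>0.$$
The right side has rank at most two, so $\alpha=0$. The three rank-one matrices are linearly independent, so $\beta=0$. Hence $Q$ is locally constant up to scale, and $\Omega$ is connected. ∎

**Assumption 1 for $D_Q$ and $D_f$.** Let $Q\in\mathcal C^1$, or let $f$ be as in Corollary 3. Small balls are ovals with connected real-analytic boundaries. The map $x\mapsto\nabla_pD(x\parallel p)$ is real-analytic. Its derivative is jointly continuous and equals $-\nabla_x^2D$ on the diagonal, so the map is injective on small balls. If it sent an open piece of a small sphere into a hyperplane, it would embed the whole $(d-1)$-sphere in that hyperplane, which is impossible. Theorem 3 therefore gives the stability claims in Corollaries 1 and 3.

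**Proof of Corollary 1.** If $Q=\lambda Q_0$, all balls are sections of $x^tQ_0x$, and Lemma 9 applies. Otherwise Lemmas 2 and 10 show that Theorem 2(a) fails. Since $D_Q$ is tame by Proposition 1, there are arbitrarily dense counterexamples.

For the finite version, take one in which nearest sites are always within Euclidean distance one. Choose $R$ so that $Q$ is constant on $\{|p|\ge R\}$ and two conflicting cells arise from points with $|p|\le R$. Delete all sites with $|s|>R+1$.

For $|p|\le R$, the set $I(p)$ is unchanged, and $p$ is still connected to its nearest sites through their former regions. For $|p|>R$, the segment from $p$ to a nearest site stays in that site's region until it reaches either the site or $\{|q|\le R\}$. So the finite diagram is orphan-free and retains the two conflicting cells. ∎

**Proof of Corollary 2.** By the triangle inequality all regions are star-shaped, so every diagram is orphan-free. Inner-product norms satisfy Theorem 1(d).

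Conversely, let $F$ satisfy (d). Translations and positive homotheties $T$ permute the balls. By uniqueness, $F\circ T-c(T)F$ is affine for a positive number $c(T)$, and $c$ is multiplicative. Each translation is conjugate to its square, so $c=1$ on translations. The distributional Hessian of $F$ is then translation invariant, and hence constant. Thus $F$ is quadratic and the balls are ellipsoids.

The gradient of a strictly convex $\mathcal C^1$ norm maps each sphere homeomorphically onto the dual unit sphere, which is strictly convex. So Assumption 1 holds and Theorem 3 applies. ∎

**Proof of Corollary 3.** The Kullback–Leibler divergence is a Bregman divergence, so Lemma 9 applies to it. Conversely, $D_f$ is tame by Proposition 1. It suffices to show that Theorem 2(b) forces $k(t)=tf''(t)$ to be constant.

Let $x,p$ be nearby points with $x_1=x_2$, $x_3=x_4$, $p_1=p_2$ and $p_3=p_4$. For small $s,t>0$, consider the pairs
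$$X=\{x\pm s(e_1-e_2)\},\qquad Y=\{x\pm t(e_3-e_4)\}.$$
The function $D_f(\cdot\parallel p)-D_f(x\parallel p)$ is constant on each pair, with respective values
$$s^2\,\frac{k(x_1/p_1)}{x_1}+o(s^2),\qquad t^2\,\frac{k(x_3/p_3)}{x_3}+o(t^2).$$
Both pairs have midpoint $x$. By Definition 2, which pair is nearer to $p$ is therefore decided by the sign of $\sum_YF-\sum_XF$, and this does not depend on $p$.

Compare the centers $p$ and $x$, letting $s,t\to0$ with an arbitrary fixed ratio. This gives $k(x_1/p_1)=k(x_3/p_3)$.

Now fix $p$ with $p_1=2p_3$. Put $x_1=x_2=(1+\tau)p_1$ and $x_3=x_4=(1-2\tau)p_3$, leaving the other coordinates equal to those of $p$. Then $k(1+\tau)=k(1-2\tau)$ for all small $\tau$. Iterating,
$$k(1+\tau)=k(1-\tau/2)=k(1+\tau/4)=\dots=k(1).$$
By analyticity $k$ is constant, so $f(t)=c\,t\log t+c'(t-1)$. The linear term contributes nothing to $D_f$. ∎

## Appendix C: stability under perturbation

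**Proof of Theorem 3.** In the global case, the failure of Theorem 1(c) gives different balls $B,B'$ such that $Z=\partial B\cap\partial B'$ affinely spans $\mathbb R^d$. In the local case no cover is good, by Proposition 3, so such a pair exists among the $\mathcal U$-balls of every fine cover. Choose $\mathcal U$ so fine that Lemma 1 applies and all balls with center and radius near those of $B$ or $B'$ satisfy Assumption 1. The dense set from Lemma 1 avoids a neighborhood of $B\cup B'$, and we add it to the sites constructed below.

**[Reduction].** It suffices to find balls $A,A'$, with parameters arbitrarily near those of $B,B'$, and finite sets
$$X\subset\partial A\setminus A',\qquad Y\subset\partial A'\setminus A,\qquad 0\in\operatorname{int}(\operatorname{conv}X-\operatorname{conv}Y). \tag{7}$$
Indeed, these conditions survive small motions of the points along their spheres. Moving one point at a time, put $X\cup Y$ in general position. By Assumption 1, we can do the same for the gradients of the points of $X$ at the center of $A$, and for those of $Y$ at the center of $A'$. Each step only has to avoid finitely many closed nowhere dense sets.

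By Carathéodory's theorem for cones, we may pass to subsets with intersecting convex hulls and $|X|+|Y|\le d+2$. General position forces equality and makes the intersection persist under perturbation.

Since $|X|\le d+1$, its gradients are affinely independent. So
$$(p,r)\mapsto\big(D(x\parallel p)-r\big)_{x\in X}$$
is a submersion at the parameters of $A$. By the implicit function theorem, every small perturbation of $X$ lies on a nearby sphere, with the other sites outside. The same holds for $Y$. The two resulting cells intersect and have no common vertex, so the dual is not embedded.

It remains to establish (7). Put $E=\partial B\setminus B'$ and $E'=\partial B'\setminus B$. Radial motions below are from a fixed interior point of $\operatorname{conv}Z$. Radial projection shows that $Z$ has interior in $\partial B$ if and only if it has interior in $\partial B'$.

**[Case 1: $Z$ has interior].** By symmetry, assume that there is $x\in E$. Choose $z_0,\dots,z_d\in Z$ that are in general position together with $x$, and have affinely independent gradients at the center of $B'$. Let $X\ni x$ and $Y$ be the Radon partition of these $d+2$ points.

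The map $(p,r)\mapsto(D(z_i\parallel p)-r)_i$ is a local diffeomorphism. So some $A'$ arbitrarily near $B'$ has $X$ outside it and $Y$ in its interior. Move the points of $Y$ radially outward to $\partial A'$. They leave $B$, and (7) holds with $A=B$.

**[Case 2: $Z$ is nowhere dense].** We claim that, after possibly exchanging the balls, the interiors of $\operatorname{conv}E$ and $\operatorname{conv}(E'\cup Z)$ meet.

This is clear if the interiors of $\operatorname{conv}E$ and $\operatorname{conv}E'$ meet. Otherwise there is a nonzero affine $h$ with $h\ge0$ on $E$ and $h\le0$ on $E'$; take a constant if one of the sets is empty. Since $Z$ spans, we may assume by symmetry that $h(z)>0$ for some $z\in Z$.

A point of $\partial B\cap\operatorname{int}B'$ lies on a chord of $B'$ contained in a supporting hyperplane of $B$. The ends of this chord are in $E'$, so $h\le0$ at that point. Hence $\partial B\cap\{h>0\}\subseteq E\cup Z$, and $E$ is dense in this cap. It follows that $\operatorname{conv}E$ contains $\operatorname{int}B\cap\{h>0\}$. This open set meets the interior of $\operatorname{conv}Z$ near $z$, which proves the claim.

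Choose finite $X\subset E$ and $Y\subset E'\cup Z$ whose convex hulls have a common interior point. Decrease the radius of $B$ slightly to obtain $A$, and move $X$ radially onto $\partial A$. Then (7) holds with $A'=B'$. ∎
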